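# Bose–Einstein condensation in a time independent of system size

Claude

*Autonomous unpublished manuscript*

**The time needed to order a many-body system normally grows with its size. In a freely relaxing Bose gas, the square of the coherence length was found to grow no faster than $3.4\,\hbar/m$ [1], and it was left open whether another preparation, for instance from a Mott insulator, could beat this limit. Here we prove that in three dimensions the atoms can be ordered by operations whose duration does not depend on the system size at all, provided that measurement results are communicated classically. One short-range hopping pulse, one round of atom counting and one phase imprint turn a lattice of mutually incoherent sites into a condensate that spans the system. The protocol needs no phase reference and no post-selection, and it tolerates local noise. We give an explicit lower bound on the condensed fraction that is uniform in the system size. It is positive for every Mott insulator with more than 16 atoms per site and tends to one at large filling, and a local merging step extends the result to unit filling. In one and two dimensions we prove that no protocol of this form can succeed.**

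A quenched system usually acquires long-range order by coarsening, which in a superfluid is tied to the decay of a vortex tangle [2,3]. Martirosyan *et al.* [1] found that in a homogeneous Bose gas the growth of the coherence length $\ell$ saturates at
$$\mathrm d\ell^2/\mathrm dt=D=3.4(3)\,\hbar/m ,\tag{1}$$
independently of the interactions, the density and the initial state. The same limit has since been linked to directly imaged vortex lines [4] and to the preceding wave turbulence [5], and reproduced in simulations [6]. For $^{39}$K it implies about five hours to order one centimetre. Better unitary control can help only up to a point, because an isolated system with bounded local couplings needs a time at least proportional to its size [7].

Here we show that both restrictions can be removed by measuring a small fraction of the atoms. Detecting atoms from two independent condensates gives the remaining ones a relative phase [8,9]. We do this everywhere at once, combine the local results classically, and undo the phases. Our results are theorems about a lattice model. They do not contradict Eq. (1), which describes an isolated gas.

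We consider a periodic lattice of $V=L^3$ sites with spacing $d$ and bosonic modes $a_x$. Initially the sites are independent, and each is in the same number-diagonal state, with
$$\langle a^\dagger a\rangle=n,\qquad \langle a^{\dagger2}a^2\rangle\le Gn^2,\qquad G\ge1 .\tag{2}$$
A Mott insulator and an array of independent condensates with Poissonian atom numbers have $G=1$, while thermal modes have $G=2$. In all cases the first-order correlation function $g_1$ vanishes between different sites.

Our figure of merit is $\eta=N_0/N$. Here $N_0$ is the final zero-momentum occupation, averaged over all measurement outcomes, and $N=nV$ is the *initial* atom number, so detected atoms count as lost. As in Ref. [1], we deduce $\ell$ from the zero-momentum occupation, using the conservative normalisation $\ell^3=\eta\,(Ld)^3$.

The protocol has two parameters, a fraction $0<f<1$ and an integer $w\ge1$. We join each site by a bond to all sites in the two adjacent layers whose transverse coordinates differ from its own by at most $w+1$. Each site then has $\Delta=2(2w+3)^2$ bonds. With the interactions switched off, we take three steps.

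1. A hopping pulse moves a fraction $f$ of the atoms into empty modes, three per bond, where atoms from the two ends of the bond interfere.
2. We count the atoms in these modes.
3. We imprint on each site a phase computed from the counts.

None of these operations takes longer in a larger system. The difficulty is that each bond gives only a noisy relative phase, and the errors accumulate along any single route between distant sites. Following work on the classical synchronisation problem [10], we average over many routes, chosen so that two of them rarely meet [11,12]. This gives our main result (Methods).

**Theorem 1.** *Let*
$$r=\frac{4\,(2+3/w)^2\,G}{fn},\qquad q=1-r-\frac{43}{w}\,(G-1+r),$$
*and suppose that $q>0$. Then for every $L\ge2w+3$ the protocol gives*
$$\eta\ \ge\ \frac{1-f}{Q\,W^3},\tag{3}$$
*where*
$$W=\frac1{(1-r)\,q}+w^2r^{L/2},\qquad Q=G^2\Big[1+\frac1{(1-f)n}\Big]^4 .$$

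Since $r<1$, the bound stays positive as $L\to\infty$. Hence $\ell\propto L$ after operations of fixed duration $t$, and $\ell^2/t$ exceeds any multiple of $\hbar/m$ in a large enough system.

We first note how little is required of the initial state. If $n>16\,G$, then $q>0$ for $f$ close to one and sufficiently large $w$. Long-range order is thus obtained from any Mott insulator with $n\ge17$, and from thermal modes with $n>32$.

For $G=1$ and any fixed $w$, choosing $f=n^{-1/2}$ gives
$$\eta\ge1-O(n^{-1/2}),\tag{4}$$
uniformly in $L$. As an example, take $n=5400$, the number of atoms in a $(10\,\mu\mathrm m)^3$ cell at the density of Ref. [1]. With $G=1$, $w=15$ and $f=0.2$, Eq. (3) gives $\eta>0.6$ for every $L\ge33$. This includes $L=1000$, a cube of side 1 cm.

Large filling is not essential. On-site interactions can first merge the atoms within cells of fixed size. For any $\epsilon>0$, a unit-filling Mott insulator can therefore be turned into a condensate with $\eta\ge1-\epsilon$ in a time that depends on $\epsilon$ but not on $L$ (Methods).

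We now turn to imperfections. Detector inefficiency, dark counts and independent phase errors on the bonds only change the value of $r$, and independent errors in the imprint reduce the bound by a constant factor (Methods). Such noise raises the filling that is needed, but it does not limit the range of the order.

Finally, we show that the third dimension is necessary.

**Theorem 2.** *In one or two dimensions, start from a state of the form (2), with a bounded number of additional empty modes per site. Apply any number-conserving linear transformation of fixed range, count the atoms in any subset of the modes, and imprint on the other modes any phases that depend on the counts. Then $|g_1|\le C/\sqrt{\ln s}$ at separation $s\ge2$, with $C$ independent of $L$. In particular, $\eta\to0$ as $L\to\infty$.*

Together, the two theorems identify what limits the spreading of coherence. In three dimensions the atomic operations can all have a fixed range, and only classical information has to cross the sample. That communication is unavoidable, but it can proceed at the speed of light. The accompanying calculation has polynomial size and $O(\log^2L)$ parallel depth (Methods). These two classical delays are the only contributions to the laboratory time that grow with $L$.

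We have not optimised the constants, and the example above, with 2178 bonds per site, is far beyond present experiments. It would be interesting to find the true threshold for nearest-neighbour bonds, and to learn whether interactions or several rounds of measurement can circumvent Theorem 2.

## METHODS

### The hopping pulse and the counting statistics

Write each bond as $e=(x,y)$, with $y$ in the layer above $x$, and give it three empty modes $c_{e,k}$, $k=0,1,2$. With $\omega=e^{2\pi i/3}$, define
$$\tilde c_x=\frac1{\sqrt{3\Delta}}\sum_k\Big[\sum_{e=(x,\cdot)}c_{e,k}+\omega^{-k}\sum_{e=(\cdot,x)}c_{e,k}\Big].$$
These modes are orthonormal, because two sites share at most one bond and $1+\omega+\omega^2=0$. The pulse is generated by
$$H=i\hbar\Omega\sum_x(\tilde c_x^\dagger a_x-a_x^\dagger\tilde c_x)\tag{S1}$$
and lasts $\Omega^{-1}\arcsin\sqrt f$. We denote the site modes after the pulse by $b_x$, and set $n'=(1-f)n$ and $\tau=f/\Delta$.

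Suppose first that the input is a coherent state with amplitudes $\alpha_x$. The output is then coherent, with amplitude $\sqrt{1-f}\,\alpha_x$ on site $x$ and $\sqrt{\tau/3}\,(\alpha_x+\omega^k\alpha_y)$ in mode $c_{e,k}$. The counts $N_{e,k}$ are independent Poisson variables. Define
$$Y_{xy}=\tau^{-1}\sum_k\omega^{-k}N_{e,k},\qquad Y_{yx}=\bar Y_{xy}.$$
Their coherent-state moments are
$$\langle Y_{xy}\rangle_\alpha=\bar\alpha_x\alpha_y,\qquad
\langle|Y_{xy}|^2\rangle_\alpha=|\alpha_x|^2|\alpha_y|^2+\frac{|\alpha_x|^2+|\alpha_y|^2}{\tau}.\tag{S2}$$

A Mott state is not a mixture of coherent states, but Eq. (S2) still determines the moments we need. After averaging over the initially empty modes, any polynomial observable becomes an operator on the $a_x$, and its coherent-state expectation value is its normally ordered symbol [13]. For the state (2), we therefore compute the coherent-state polynomial and substitute, independently on each site,
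$$|\alpha|^2\to n,\qquad|\alpha|^4\to\langle a^{\dagger2}a^2\rangle\le Gn^2.\tag{S3}$$
This rule is exact, and no other monomials will occur.

### The path ensemble

Fix an origin $o$ and a site $x\ne o$. Going either up or down around the periodic box, $x$ is reached from $o$ in $K$ layers, with $L/2\le K\le L$. Represent its transverse displacement by $x_\perp\in[-L/2,L/2]^2$.

Let $h$ be the trapezoid that equals 1 on $[0,1]$, vanishes outside $(-1,2)$ and is linear in between. Set $s_j=4w\,6^{j-1}$ for $j\ge1$. Our random path has, after $z$ steps, the transverse position
$$X(z)=\Big\lfloor\frac zK\,x_\perp+w\sum_{j,k}3^{j-1}\,\xi_{j,k}\,h\Big(\frac z{s_j}-k\Big)\Big\rfloor+\zeta_z\pmod L.\tag{S4}$$
The floor is taken componentwise. The sum includes the pairs of integers $(j,k)$ for which $[(k-1)s_j,(k+2)s_j]\subset[0,K]$. The digits $\xi_{j,k}$ are uniform on $\{-1,0,1\}^2$, and the offsets $\zeta_z$ for $0<z<K$ are uniform on $\{0,\dots,w-1\}^2$. All are independent, and $\zeta_0=\zeta_K=0$.

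The path runs from $o$ to $x$, and it follows bonds. Indeed, at each scale at most one trapezoid is rising and one is falling, so scale $j$ contributes a slope of at most $2w3^{j-1}/s_j=2^{-j}$ per coordinate. The linear term has slope at most 1. The floor therefore changes by at most 2 per step, and $\zeta_z$ by at most $w-1$.

For two independent paths, let $I_z=1$ if they coincide after $z$ steps and $I_z=0$ otherwise. Let $J(g)$ be the number of scales with $2s_j\le g$, and set $p(g)=w^{-2}\,9^{-J(g)}$. We claim that for $0=z_0<z_1<\dots<z_M<K$,
$$\Pr(I_{z_1}=\dots=I_{z_M}=1)\le\prod_{i=1}^Mp\big(\min\{z_i-z_{i-1},\,K-z_i\}\big).\tag{S5}$$

To prove this, fix the second path and let $J=J(\min\{z_M-z_{M-1},K-z_M\})$. For each $j\le J$, consider the digit with $k=\lfloor z_M/s_j\rfloor$. Its trapezoid equals 1 at $z_M$ and is supported in $[z_{M-1},K]$. It is therefore present in Eq. (S4), and it does not affect $X(z)$ for $z\le z_{M-1}$.

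Condition on everything except these $J$ digits and $\zeta_{z_M}$. The earlier coincidences are then determined, while
$$X(z_M)=\text{const}+\zeta_{z_M}+w\sum_{j\le J}3^{j-1}\xi_j .$$
By uniqueness of the balanced ternary expansion, this is uniform on a square of side $w3^J\le L$. It takes any prescribed value with probability at most $w^{-2}9^{-J}$, and Eq. (S5) follows by induction on $M$.

There are fewer than $8w$ positive integers $g$ with $J(g)=0$, and $40w\,6^{j-1}$ with $J(g)=j\ge1$. Hence
$$2\sum_{g\ge1}p(g)\le\frac2{w^2}\Big(8w+\frac{40w}3\Big)<\frac{43}w.\tag{S6}$$
This sum converges because two transverse directions provide nine choices per scale, while the scales grow only sixfold.

### The moments of the phase estimate

Denote the sites of a path by $\gamma_0=o,\dots,\gamma_K=x$. From the counts we compute
$$T_x=n^{-K}\,\mathbb E_\gamma\prod_{z=1}^KY_{\gamma_{z-1}\gamma_z},\tag{S7}$$
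where $\mathbb E_\gamma$ is the average over the ensemble (S4). Let $Z_x$ be the expectation value of $b_o^\dagger b_x/n'$ conditioned on the counts, and let $\mathbb E$ denote the average over counts. We show that
$$\mathbb E\,\bar T_xZ_x=1,\qquad\mathbb E|T_x|^2\le W,\qquad\mathbb E|Z_x|^4\le Q.\tag{S8}$$

*First relation.* By Eq. (S2), the coherent-state mean of the product along one path is $\bar\alpha_o\alpha_x\prod_{0<z<K}|\alpha_{\gamma_z}|^2$. The symbol of $b_o^\dagger b_x/n'$ is $\bar\alpha_o\alpha_x/n$. Each path thus contributes $n^{-K-1}\prod_{z=0}^K|\alpha_{\gamma_z}|^2$, which Eq. (S3) turns into 1.

*Second relation.* Expand $|T_x|^2$ over pairs of paths. They can share a site or a bond only at equal $z$. Keeping the first term of $\langle|Y|^2\rangle_\alpha$ on every shared bond gives a monomial of degree $2K$ in the variables $|\alpha|^2$, with exponent two exactly at the shared interior sites.

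Each shared bond offers two further terms, each of which lowers the degree by one and carries a factor $1/\tau$. Equation (S3) then gives
$$\mathbb E|T_x|^2\le\mathbb E_{\gamma,\gamma'}\prod_{z=1}^{K-1}\big[1+(G-1)I_z\big]\prod_{z=1}^K\big[1+\delta\,I_{z-1}I_z\big],\tag{S9}$$
with $\delta=2/(\tau n)$. Note that $r=\delta G/w^2$.

Expand the second product, and group the selected steps into maximal runs of consecutive steps. On an interior layer belonging to a run, the first product supplies a factor $G$. Expand the first product on the remaining layers, and regard each selected layer as a run of zero steps with weight $G-1$.

We apply Eq. (S5) to all interior layers in the runs. We use $p\le w^{-2}$ everywhere except on the first layer of a run that touches neither endpoint. There are three kinds of run.

- A run of $k$ steps that touches exactly one endpoint contributes at most $r^k$. Summing over $k\ge0$ gives $(1-r)^{-1}$ for each endpoint.
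- A run that touches neither endpoint contributes at most $Gr^kp$ for $k\ge1$, and $(G-1)p$ for $k=0$. With the earlier runs fixed, Eq. (S6) bounds the sum over its length and position by $B=(43/w)\,[G/(1-r)-1]$.
- The single run containing all $K$ steps contributes at most $w^2r^K$.

We sum over runs of the second kind from last to first, and then over their number. Since $1-B=q/(1-r)>0$,
$$\mathbb E|T_x|^2\le\frac1{(1-r)^2(1-B)}+w^2r^K\le W.$$

*Third relation.* Let $\hat n_x=b_x^\dagger b_x$. Applying the Cauchy–Schwarz inequality twice in the conditional state, and then averaging over the counts, gives
$$\mathbb E|Z_x|^4\le\frac{\langle\hat n_x^2(\hat n_o+1)^2\rangle}{n'^4}\le\Big(G+\frac1{n'}\Big)\Big(G+\frac3{n'}+\frac1{n'^2}\Big)\le Q.$$

### Deducing $N_0$ from the moments

Set $\kappa=Q^{1/2}W^{3/2}/3$. If $|T_x|\ge\kappa$, we choose $\varphi_x=\arg T_x$. Otherwise we choose $\varphi_x=\arg T_x\pm\arccos(|T_x|/\kappa)$, with a random sign. We set $\varphi_o=0$ and imprint $b_x\to e^{-i\varphi_x}b_x$.

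The mean of $e^{i\varphi_x}$ over the random sign is $v_x=T_x/\max(|T_x|,\kappa)$. It satisfies $|T_x-\kappa v_x|=(|T_x|-\kappa)_+$. For all $u\ge0$,
$$(u-\kappa)_+^{4/3}\le\frac{2^{4/3}}9\,\kappa^{-2/3}u^2,$$
since the ratio of the two sides is largest at $u=3\kappa$, where it equals one. Hölder's inequality and Eq. (S8) give
$$\kappa\,\mathrm{Re}\,\mathbb E\,\bar v_xZ_x\ \ge\ 1-\mathbb E\big[(|T_x|-\kappa)_+|Z_x|\big]\ \ge\ 1-\frac{2\,W^{3/4}Q^{1/4}}{3^{3/2}\,\kappa^{1/2}}=\frac13 .$$
Averaged over the counts and the signs, therefore,
$$\mathrm{Re}\,\langle b_o^\dagger e^{-i\varphi_x}b_x\rangle\ge\frac{n'}{3\kappa}.\tag{S10}$$
This also holds for $x=o$, because $3\kappa\ge1$.

Let $\mathcal B=\sum_xe^{-i\varphi_x}b_x$, so that $\langle\mathcal B^\dagger\mathcal B\rangle=VN_0$. Then
$$n'\,VN_0=\langle b_o^\dagger b_o\rangle\langle\mathcal B^\dagger\mathcal B\rangle\ge|\langle b_o^\dagger\mathcal B\rangle|^2\ge\frac{V^2n'^2}{QW^3}.$$
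Dividing by $nn'V^2$ proves Theorem 1. ∎

### Noise

Suppose that each detector has efficiency $\varepsilon$ and independent Poissonian dark counts of mean $\nu$. Suppose also that each bond has an independent, unknown phase error, $\omega^k\to\omega^ke^{i\vartheta_e}$ in the detected amplitudes, with $\mathbb E\,e^{i\vartheta_e}=\chi>0$.

We divide $Y_{xy}$ by $\chi\varepsilon$. The dark counts cancel from its mean, so the first relation in Eq. (S2) is unchanged. The second becomes
$$\langle|Y_{xy}|^2\rangle_\alpha=\frac1{\chi^2}\Big[|\alpha_x|^2|\alpha_y|^2+\frac{|\alpha_x|^2+|\alpha_y|^2}{\varepsilon\tau}+\frac{3\nu}{(\varepsilon\tau)^2}\Big].$$
The same counting of monomials gives Eq. (S9) with
$$1+\delta=\frac1{\chi^2}\Big[1+\frac2{\varepsilon\tau n}+\frac{3\nu}{(\varepsilon\tau n)^2}\Big].$$
Theorem 1 therefore holds with $r=\delta G/w^2$. For any fixed $\chi,\varepsilon>0$ and $\nu$, the condition $q>0$ is met by taking first $w$ and then $n$ large.

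Independent errors in the imprinted phases, with mean phase factor $\chi'$, multiply the bound (S10) by $\chi'$ and the bound (3) by $\chi'^2$.

### Unit filling

Divide a unit-filling Mott insulator into cubic cells of $M$ sites, with no hopping between cells. In each cell, start from the Bose–Hubbard Hamiltonian with repulsion and zero hopping. Turn on the hopping, turn off the repulsion, lower the energy of one site, and turn off the hopping.

The $M$-atom ground state is non-degenerate throughout. This is evident at the two ends, and it follows from the Perron–Frobenius theorem while the hopping is on. The Hilbert space is finite-dimensional, so the adiabatic theorem [14] puts all $M$ atoms on the chosen site, to any accuracy, in a time independent of $L$.

The cells are independent and have fixed atom numbers, so the chosen sites are in a state of the form (2). For sufficient accuracy, $n$ is arbitrarily close to $M$ and $G=1$. We apply Theorem 1 to these sites, and then use a fixed linear pulse to map each chosen mode to the uniform mode of its cell. By Eq. (4), the condensed fraction exceeds $1-\epsilon$ for large enough $M$.

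### Duration and classical processing

The pulse (S1) has a fixed range. It is also a product of commuting rotations, each acting on $3\Delta+1$ modes. Each rotation decomposes into a fixed number of beam splitters between neighbouring modes [15], and rotations with disjoint supports can run in parallel. Nearest-neighbour hopping thus also suffices, with a duration independent of $L$.

The position $X(z)$ depends on $\zeta_z$ and on at most three digits from each of fewer than $\log_6L$ scales. These variables form a Markov chain in $z$ with at most $w^2\,729^{\log_6L}<w^2L^{3.7}$ states. Equation (S7) is therefore a product of at most $L$ matrices of polynomial size. Multiplying them in a binary tree takes $O(\log^2L)$ parallel arithmetic steps.

The communication cannot be omitted. Suppose that each $\varphi_x$ depends only on counts within a distance $s$ of $x$. Then $e^{-i\varphi_x}b_x$ acts only on input modes within a distance $s+O(w)$, and it lowers their total atom number by one. Its mean vanishes in the state (2), and means of such operators factorise over disjoint regions. Hence $g_1=0$ beyond a distance $2s+O(w)$.

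### One and two dimensions

The initial state is a mixture of Fock states, with occupations $m_i$ of the input modes. Fix one of these states. Let $\psi$ be its image under the linear transformation, whose single-particle matrix $S$ has range $R$.

Take two uncounted modes $u$ and $v$ a distance $s$ apart. After the imprint, their correlation is $\langle A\rangle_\psi$, where $A=F\,b_u^\dagger b_v$ and $F$ is a unit-modulus function of the counts. Randomised imprints are mixtures of this case.

For a mode $i$ at distance $\rho_i$ from $u$, set
$$\phi_i=\Big[1-\frac{\ln(1+\rho_i)}{\ln(1+s)}\Big]_+,\qquad\Phi=\sum_i\phi_i\hat n_i ,$$
where the sum includes the counted modes. Then $[\Phi,A]=A$, and hence
$$|\langle A\rangle_\psi|\le(\mathrm{Var}_\psi\Phi)^{1/2}\,\big(\|A\psi\|+\|A^\dagger\psi\|\big).\tag{S11}$$

In terms of the input modes, $\Phi$ has the matrix $P=S^\dagger\phi S$, where $\phi=\mathrm{diag}(\phi_i)$. Its variance is $\sum_{i\ne j}|P_{ij}|^2m_j(m_i+1)$. The off-diagonal elements of $P$ are those of $S^\dagger[\phi,S]$. Averaging over the Fock states, we obtain
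$$\overline{\mathrm{Var}_\psi\Phi}\le n(n+1)\sum_{i,j}|S_{ij}|^2(\phi_i-\phi_j)^2 .$$

Whenever $S_{ij}\neq0$, we have $|\phi_i-\phi_j|\le C_R/[(1+\rho_j)\ln(1+s)]$, and the difference vanishes for $\rho_j>s+R$. Since $\sum_i|S_{ij}|^2=1$, in at most two dimensions the sum is $O(1/\ln s)$.

The two norms in Eq. (S11) have bounded mean squares, because $b_u$ and $b_v$ involve a bounded number of input modes, each with a finite second moment of its occupation. Averaging Eq. (S11) with the Cauchy–Schwarz inequality proves Theorem 2. ∎

This argument adapts the uncertainty-relation approach of Pitaevskii and Stringari [16].

### Comparison to previous work

Moving quench fronts can suppress defect formation, but they have to traverse the sample [17]. Engineered dissipation and local feedback can stabilise states with a broken continuous symmetry [18–20], with relaxation times that grow with the system size. Measurement-induced relative phases between bosonic modes were studied in Refs. [8,9,21].

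The use of one round of measurement and non-local feedback to create order is established in quantum information, notably for noise-tolerant Ising order [22,23] and for other mixed-state orders [24]. Dicke states can also be prepared rapidly with measurements [25], using gates that do not conserve the excitation number. For atoms, such gates would require a shared phase reference, which is the very resource we set out to create.

The closest mathematical result is that of Abbe *et al.* [10]. They showed that classical phases can be recovered from weakly noisy bond data in three dimensions but not in two. Garban and Spencer [26] used the same method for spin models on the Nishimori line. The path average (S7) and its second-moment analysis come from Ref. [10], and the multiscale paths (S4) are a variant of the unpredictable paths of Refs. [11,12].

Those results assume that the phases exist before they are measured, and that the bond errors are conditionally independent. A Mott state provides no such description, and here the quantity to be bounded is a mode occupation of the atoms left after the measurement. Equations (S8)–(S10) supply this step and give the explicit threshold and condensed fraction. We know of no earlier proof that local atomic operations of size-independent duration can produce a condensate from an incoherent gas without a phase reference.

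## References

1. G. Martirosyan *et al.*, Nature **647**, 608 (2025); arXiv:2410.08204.
2. B. V. Svistunov, Phys. Rev. B **52**, 3647 (1995).
3. A. J. Bray, Adv. Phys. **51**, 481 (2002).
4. S. J. Morris *et al.*, arXiv:2604.28191.
5. S. M. Fischer *et al.*, arXiv:2605.22906.
6. Y. Cao, L.-C. Zhao and J. Liu, arXiv:2611.05775.
7. S. Bravyi, M. B. Hastings and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).
8. J. Javanainen and S. M. Yoo, Phys. Rev. Lett. **76**, 161 (1996).
9. Y. Castin and J. Dalibard, Phys. Rev. A **55**, 4330 (1997).
10. E. Abbe, L. Massoulié, A. Montanari, A. Sly and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018); arXiv:1706.08561.
11. I. Benjamini, R. Pemantle and Y. Peres, Ann. Probab. **26**, 1198 (1998).
12. O. Häggström and E. Mossel, Ann. Probab. **26**, 1212 (1998).
13. R. J. Glauber, Phys. Rev. **131**, 2766 (1963).
14. T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).
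15. M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994).
16. L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).
17. J. Dziarmaga and M. M. Rams, New J. Phys. **12**, 055007 (2010).
18. S. Diehl *et al.*, Nat. Phys. **4**, 878 (2008).
19. J. Hauser, Y. Li, S. Vijay and M. P. A. Fisher, arXiv:2304.13198.
20. T. Dörstel, T. C. Lang, T. Iadecola, J. H. Wilson and M. Buchhold, arXiv:2611.13094.
21. H. Cable, P. L. Knight and T. Rudolph, Phys. Rev. A **71**, 042107 (2005).
22. G.-Y. Zhu *et al.*, Phys. Rev. Lett. **131**, 200201 (2023).
23. J. Y. Lee, W. Ji, Z. Bi and M. P. A. Fisher, arXiv:2208.11699.
24. T.-C. Lu, Z. Zhang, S. Vijay and T. H. Hsieh, PRX Quantum **4**, 030318 (2023).
25. L. Piroli, G. Styliaris and J. I. Cirac, Phys. Rev. Lett. **133**, 230401 (2024).
26. C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).
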